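# A short proof of the Poletti–Viana simplicity criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Poletti and Viana proved that a pinching and twisting cocycle over a partially hyperbolic skew-product has simple Lyapunov spectrum, and that its exponents vary continuously. We deduce both conclusions from one contraction estimate, proved with a union bound and a cross-ratio. Beyond elementary probability, the proof uses only the theorems of Oseledets, Birkhoff and Lusin. It also removes the subexponential decay requirement from the twisting condition. An appendix shows that continuity fails for arbitrary Hölder perturbations, so the convergence of holonomies used tacitly in the original proof has to be assumed.

## 1. Setting and result

**The base.** Let $X$ be a finite or countable alphabet, and let $\sigma$ be the shift on $\Sigma=X^{\mathbb Z}$, with the metric $\sum_k2^{-|k|}\mathbf 1_{x_k\ne y_k}$. Let $K$ be a compact Riemannian manifold and $M=\Sigma\times K$. Let $f(x,t)=(\sigma x,f_xt)$ be a partially hyperbolic skew-product with mostly neutral center direction, as in [PV]. We use only that the diffeomorphisms $f_x$ are Hölder in $x$ and that the fiber maps $f^n_x$ of $f^n$, $n\in\mathbb Z$, are uniformly Lipschitz. The limits
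$$h^s_{x,y}=\lim_{n\to+\infty}(f_y^n)^{-1}f^n_x,\qquad h^u_{x,y}=\lim_{n\to-\infty}(f_y^n)^{-1}f^n_x$$
then exist uniformly over the pairs with $x_{\ge0}=y_{\ge0}$ and $x_{\le0}=y_{\le0}$, respectively.

**The measure.** Let $\mu=\rho\,\mu^s\times\mu^u\times\mu^c$ be an ergodic $f$-invariant probability. Here $\mu^s$ and $\mu^u$ are fully supported probabilities on $X^{\mathbb Z_{<0}}$ and $X^{\mathbb Z_{\ge0}}$, $\mu^c$ is a probability on $K$, and $\rho$ is continuous and bounded away from $0$ and $\infty$. Let $\bar\mu$ be the marginal on $\Sigma$. The conditional probability $\mu_x$ on $K$, proportional to $\rho(x,\cdot)\mu^c$, is continuous in $x$ in total variation. Hence $(f_x)_*\mu_x=\mu_{\sigma x}$, which holds almost everywhere by invariance, holds for all $x$.

**The cocycle.** Let $V=\mathbb R^d$ or $\mathbb C^d$. A *bundle map* is a map of $K\times V$ of the form
$$G(t,v)=(Gt,\,G[t]v),$$
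where $t\mapsto Gt$ is a homeomorphism of $K$ and $t\mapsto G[t]\in GL(V)$ is continuous. Bundle maps form a topological group under uniform convergence of both components. They act on covectors by $(t,\xi)\mapsto(Gt,\xi\circ G[t]^{-1})$, preserving the pairing with vectors.

Let $A:M\to GL(V)$ be continuous, with $\log\|A^{\pm1}\|\in L^1(\mu)$ and Lyapunov exponents $\lambda_1\ge\dots\ge\lambda_d$. Write $A^n$ for its products along orbits, and put $F^n_x(t,v)=(f^n_xt,A^n(x,t)v)$ and $F_x=F^1_x$.

*Stable* and *unstable holonomies* are bundle maps $H^s_{x,y}$ and $H^u_{x,y}$ over $h^s_{x,y}$ and $h^u_{x,y}$. Each family is continuous in $(x,y)$ and satisfies
$$H_{y,z}H_{x,y}=H_{x,z},\qquad H_{\sigma x,\sigma y}F_x=F_yH_{x,y}.\tag{1}$$
For every $k$, the second identity extends $H^s$ continuously to the pairs with $x_{\ge k}=y_{\ge k}$, and $H^u$ to those with $x_{\le k}=y_{\le k}$.

- **Pinching.** There is a point $p=\sigma^rp$, $r\geq1$, such that every exterior power of $P=F^r_p$ has simple Lyapunov spectrum at $\nu$-almost every point, where $\nu=\mu_p$.
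- **Twisting.** There is a point $z$ homoclinic to $p$ such that, $\nu$-almost everywhere, all minors of the matrix of $H^u_{z,p}H^s_{p,z}$ in the Oseledets bases of $P$ are nonzero. (This map preserves $\nu$; see the proof of Lemma 1.)

**Theorem.** *Suppose that $A$ has stable and unstable holonomies and is pinching and twisting.*

*(a) The spectrum is simple: $\lambda_1>\dots>\lambda_d$.*

*(b) Let $A_j\to A$ pointwise, with $\log\|A_j^{\pm1}\|\le\psi$ for some $\psi\in L^1(\mu)$. Suppose that the $A_j$ have unstable holonomies converging pointwise to those of $A$. Then $\lambda_i(A_j)\to\lambda_i(A)$ for every $i$.*

### Relation to the original statement

Part (a) is the simplicity assertion of the main theorem of [PV], with fewer hypotheses. That paper also requires the minors to decay subexponentially along orbits, and $A$ and its holonomies to satisfy Hölder bounds.

Part (b) is the continuity assertion. In [PV] it is worded as continuity on the whole space $H^\alpha$ of $\alpha$-Hölder cocycles. However, the proof there takes $u$-states of the $A_j$ and passes to a limit $u$-state, which presupposes converging unstable holonomies. **The unrestricted wording is false.** The appendix shows that neither the holonomy hypothesis nor the bound $\psi$ can be dropped, even when $A_j\to A$ in $H^\alpha$.

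Both hypotheses are automatic in the usual situations. For uniform convergence, $\psi$ exists whenever $A^{\pm1}$ is bounded, for instance when $X$ is finite. If moreover $A$ is Hölder and fiber-bunched, then nearby Hölder cocycles have holonomies, which vary continuously [BGV, ASV]. In that case (b) gives continuity at $A$ in all of $H^\alpha$. For random products, where $f_x$ and the cocycles depend on $x$ only through $x_0$, the local holonomies are trivial. This covers the main example of [PV].

### Earlier proofs, and what is new

Simplicity criteria for independent matrices are due to Guivarc'h–Raugi [GR] and Gol'dsheid–Margulis [GM]. The case where $K$ is a point is due to Bonatti–Viana [BV] and Avila–Viana [AV].

To my knowledge, [PV] contains the only proof in the present setting. It constructs $u$-states, proves $L^1$-continuity of their disintegrations, shows that they give no mass to hyperplane sections, and then shows that their conditional measures are Dirac masses. It repeats this for the adjoint cocycle and obtains the gap by inducing.

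Two other methods are known in different settings. Bader and Furman [BF] use boundary theory for cocycles arising from Zariski dense representations. Péneau [P] treats independent matrices without stationary measures, using Gouëzel's inductive construction of pivotal times [G].

From [AMS, G, P] I borrow the idea of a *Schottky family*: many nearly rank-one matrices, of which any given vector or covector is badly placed for only a few. The new step is the way this family is used. We follow vectors forward in time and covectors backward. With high probability, two given vectors and *all* covectors in an exponentially fine net are rarely badly placed. A *single* well-placed, nearly rank-one factor bounds the cross-ratio of two vectors and two covectors. Such a bound over the whole net forces the images of the two vectors to be exponentially close.

No invariant measures on Grassmannians, invariance principle or pivotal times are needed. Sections 2–5 contain the entire proof and use no result of [PV].

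## 2. Reductions and coordinates

The sum $\lambda_1+\dots+\lambda_d=\int\log|\det A|\,d\mu$ is continuous in the sense of (b), by dominated convergence. For $1\le l<d$, the top exponent of $\Lambda^lA$ is $\lambda_1+\dots+\lambda_l$, and it exceeds the next one by $\lambda_l-\lambda_{l+1}$. The entries of an exterior power are minors. If all minors of a matrix are nonzero, so are those of its inverse.

Replacing $A$ by $\Lambda^lA$, it therefore suffices to prove that $\lambda_1>\lambda_2$ and that $\lambda_1$ is continuous, assuming $d\ge2$ and the following.

> **(H)** $P$ has simple spectrum, and the matrix of $T:=PH^s_{z,p}H^u_{p,z}$ in the Oseledets bases has no zero entry, $\nu$-almost everywhere.

Since $P$ is diagonal in these bases, (H) is unaffected when $z$ is shifted by a multiple of $r$. After such a shift, pass to a power of $f$ and regard words as letters. We may then assume that
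$$p=\dots000\dots,\qquad z=\dots00100\dots\quad(z_0=1).$$
This may destroy the ergodicity of $\mu$, so we will not use it. We prove that $\lambda_1>\lambda_2$ almost everywhere and that $\int\lambda_1\,d\mu$ is continuous.

The bounds on $\rho$ and shift invariance give $\kappa\ge1$ such that
$$\kappa^{-1}\bar\mu(E)\bar\mu(E')\le\bar\mu(E\cap E')\le\kappa\,\bar\mu(E)\bar\mu(E')\tag{2}$$
whenever $E$ depends only on $x_{<k}$ and $E'$ only on $x_{\ge k}$. Approximating by cylinders, we get $\liminf_n\bar\mu(E\cap\sigma^{-n}E')\ge\kappa^{-1}\bar\mu(E)\bar\mu(E')$ for all measurable $E,E'$. So every positive power of $\sigma$ is ergodic for $\bar\mu$.

Let $x^-$ be $x$ with the letters $x_{\ge0}$ replaced by zeros, and let $x^+$ be $x$ with the letters $x_{<0}$ replaced by zeros. We identify the fiber over $x$ with the fiber over $p$ in two ways:
$$U_x=H^s_{x^-,p}H^u_{x,x^-},\qquad S_x=H^u_{x^+,p}H^s_{x,x^+}.$$
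Both depend continuously on $x$.

**Lemma 1.**

1. *$U_x$ and $S_x$ carry $\mu_x$ to $\nu$.*
2. *$U_{\sigma x}F_xU_x^{-1}$ depends only on $x_{\le0}$, and $S_{\sigma x}F_xS_x^{-1}$ depends only on $x_{\ge0}$. Both equal $P$ when $x_0=0$.*
3. *$U_{\sigma z}F_zU_z^{-1}=S_{\sigma z}F_zU_z^{-1}=T$.*

*Proof.* Suppose that $x$ and $y$ have finitely many nonzero letters. Then $\sigma^nx$ and $\sigma^ny$ tend to $p$ as $n\to\pm\infty$, so
$$\|((f^n_y)^{-1}f^n_x)_*\mu_x-\mu_y\|=\|\mu_{\sigma^nx}-\mu_{\sigma^ny}\|\to0.$$
Hence $h^s_{x,y}$ and $h^u_{x,y}$ carry $\mu_x$ to $\mu_y$. This proves the first claim for a dense set of $x$, and continuity gives it for all $x$.

By (1),
$$U_{\sigma x}F_xU_x^{-1}=H^s_{(\sigma x)^-,p}\,H^u_{\sigma(x^-),(\sigma x)^-}\,H^s_{p,\sigma(x^-)}\,P.$$
This depends only on $x_{\le0}$. If $x_0=0$, then $\sigma(x^-)=(\sigma x)^-$ and it equals $P$. For $S$, exchange $s$ with $u$ and $-$ with $+$.

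Finally, $U_z=H^u_{z,p}$ and $U_{\sigma z}=S_{\sigma z}=H^s_{\sigma z,p}$, which gives the third claim. ∎

## 3. Two lemmas on the fixed fiber

Let $e_1(t),\dots,e_d(t)$ be measurable unit Oseledets vectors of $P$, in decreasing order of exponents, and let $e_i^*(t)$ be the dual basis. Define a vector field $a$ and a covector field $b$ on $K$ by
$$a(Tt)=T[t]e_1(t),\qquad b(t)=e_1^*(Tt)\circ T[t].$$
By (H), all the numbers $e_i^*(a)$ and $b(e_i)$ are nonzero almost everywhere.

**Lemma 2.** *Given $\varepsilon>0$, there are a set $K_0$ with $\nu(K_0)>1-\varepsilon$ and constants $\eta,J>0$ such that every $P$-orbit visits each of the sets*
$$\mathcal B=\{(t,v):t\in K_0,\ |b(t)v|<\eta|v|\},\qquad \mathcal B^*=\{(t,\xi):t\in K_0,\ |\xi(a(t))|<\eta|\xi|\}$$
*at most $J$ times.*

*Proof.* Choose $C\geq1$ large, put $\eta=1/(2dC^2)$, and then choose $N$ large. Let $K_0$ be the set of Oseledets regular points $t$ at which

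- $|e_i^*|\le C$, and both $|b(e_i)|$ and $|e_i^*(a)|$ lie in $[C^{-1},C]$, for all $i$;
- $|P^k[t]e_i|>\eta^{-2}|P^k[t]e_j|$ for all $i<j$ and $k\ge N$.

For suitable $C$ and $N$, we have $\nu(K_0)>1-\varepsilon$.

Let $(t,v)\in\mathcal B$. Write $v=\sum c_ie_i$, and let $r_1\ge r_2$ be the two largest of the $|c_i|$. Then
$$r_1/C-dCr_2\le|b(v)|<\eta|v|\le\eta\,dCr_1=r_1/(2C),$$
so $r_2>\eta r_1$. Thus, at each visit to $\mathcal B$, some pair $i<j$ satisfies $\eta<|c_i/c_j|<\eta^{-1}$. Applying $P^k$ with $k\ge N$ multiplies this ratio by more than $\eta^{-2}$. Two visits with the same pair are therefore less than $N$ apart, and $J=d^2N$ works.

The same argument applies to $\xi=\sum c_ie_i^*$, with the ratio divided instead of multiplied. ∎

**Lemma 3.** *Given $\varepsilon,\eta>0$, there are $m_0$ and a neighborhood of $T$ with the following property. Let $G=T'P^mT''$, where $m\ge m_0$ and $T',T''$ are $\nu$-preserving bundle maps in that neighborhood. Then, for all $t$ outside a set of $\nu$-measure at most $\varepsilon$,*
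$$\|\gamma^{-1}G[t]-a(Gt)\otimes b(t)\|<\eta^2/3\quad\text{for some scalar }\gamma\ne0.\tag{3}$$

*Proof.* Let $m\to\infty$ and $T',T''\to T$ along any sequence, and let $t$ have law $\nu$. The points $t_1=T''t$ and $t_2=P^mt_1$ also have law $\nu$. We have
$$P^m[t_1]=\sum_j\gamma_j\,e_j(t_2)\otimes e_j^*(t_1),$$
where $\gamma_j/\gamma_1\to0$ in probability for $j>1$, and the law of $e_j^*(t_1)$ is fixed. Hence
$$\gamma_1^{-1}G[t]-\big(T'[t_2]e_1(t_2)\big)\otimes\big(e_1^*(t_1)\circ T''[t]\big)\to0\quad\text{in probability.}$$
The distances from $t_1$ to $Tt$ and from $t_2$ to $T^{-1}Gt$ tend to zero uniformly, and all four points have law $\nu$. By Lusin's theorem, $e_1$ and $e_1^*$ are uniformly continuous on compact sets of measure arbitrarily close to $1$. So the two factors differ from $a(Gt)$ and $b(t)$ by terms that tend to zero in probability. ∎

## 4. The contraction estimate

Call a Borel field $v:M\to V\setminus\{0\}$ *adapted* if $H^u_{x,y}$ carries the graph of $v(x,\cdot)$ to the graph of $v(y,\cdot)$ whenever $x_{<0}=y_{<0}$. Write $\operatorname{dist}(v,v')=|v\wedge v'|/(|v||v'|)$.

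**Proposition 4.** *For every $\varepsilon>0$ there are $c>0$ and infinitely many $n$ such that, for all adapted $v$ and $v'$,*
$$\mu\{\operatorname{dist}(A^nv,A^nv')>e^{-cn}\}\le7\varepsilon .$$

*Proof.* Take $K_0,\eta,J$ from Lemma 2.

**Step 1: the words.** Consider the $m$ words
$$\omega_i=0^i\,1\,0^m\,1\,0^{3m-i},\qquad m<i\le2m,$$
of length $L=4m+2$. Let $[\omega_i]$ be the corresponding cylinders starting at position $0$, and put $\theta=\sum_i\bar\mu[\omega_i]>0$. By (2), each $\bar\mu[\omega_i]$ is within a factor $\kappa^3$ of $\bar\mu[0^{3m}]\,\bar\mu[10^m1]$. Therefore
$$\bar\mu[\omega_i]\le\kappa^6\theta/m.\tag{4}$$

For $x\in[\omega_i]$, use the coordinates $U$ up to the second letter $1$ and the coordinates $S$ after it. Lemma 1 gives
$$S_{\sigma^Lx}F_x^LU_x^{-1}=P^{3m-i}\,G_x\,P^i,\qquad G_x=T'P^mT''.\tag{5}$$
Here $T''=U_{\sigma y}F_yU_y^{-1}$ with $y=\sigma^ix$, and $T'=S_{\sigma y'}F_{y'}U_{y'}^{-1}$ with $y'=\sigma^{i+m+1}x$. Both maps preserve $\nu$. Since $y$ and $y'$ agree with $z$ on $[-m,m]$, both maps tend to $T$ as $m\to\infty$, uniformly in $i$ and $x$.

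Fix $m\ge20J\kappa^7$ so large that Lemma 3 applies to every $G_x$.

**Step 2: many blocks are good.** Let $(x,t)$ have law $\mu$. Cut $x_0\dots x_{nL-1}$ into $n$ blocks of length $L$, numbered $k=0,\dots,n-1$. Put
$$(x^k,t^k)=f^{kL}(x,t),\qquad \tau_k=U_{x^k}t^k,\qquad\tau^*=S_{x^n}t^n.$$
By Lemma 1, each of the points $\tau_k$ and $\tau^*$ has law $\nu$ conditionally on $x$. In particular, each is independent of $x$.

Call block $k$ *marked* if it spells some $\omega_i$. For such a block, write $G=G_{x^k}$ and $s=P^i\tau_k$. Call it *good* if, in addition, $s$ and $Gs$ lie in $K_0$ and (3) holds at $s$.

A given block is marked but not good with probability at most $3\varepsilon\theta$. By Markov's inequality, there are at most $\theta n/2$ such blocks with probability at least $1-6\varepsilon$. By the ergodic theorem for $\sigma^L$, the proportion of marked blocks tends to $\theta$. Hence
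$$\mu\{\text{at least }4\theta n/10\text{ blocks are good}\}\ge1-6\varepsilon-o(1).\tag{6}$$

**Step 3: few blocks spoil a given vector or covector.** Push an adapted field $v$ forward in the coordinates $U$, and pull a fixed covector $\xi\in V^*$ back from time $nL$ in the coordinates $S$:
$$v_k=U_{x^k}F_x^{kL}\big(t,v(x,t)\big),\qquad \xi_k=\big(S_{x^n}F_{x^k}^{(n-k)L}S_{x^k}^{-1}\big)^{-1}(\tau^*,\xi).$$
Since $v$ is adapted, $v_0$ is a function of $(\tau_0,x_{<0})$. By Lemma 1, $v_k$ is then a function of $(\tau_0,x_{<kL})$, and $\xi_k$ is a function of $(\tau^*,x_{\ge kL})$.

If block $k$ spells $\omega_i$, say that it *spoils* $v$ when $P^iv_k\in\mathcal B$, and that it *spoils* $\xi$ when $P^{i-3m}\xi_{k+1}\in\mathcal B^*$.

Condition on $(\tau_0,x_{<kL})$. This determines $v_k$, and also which earlier blocks spoil $v$. By Lemma 2, at most $J$ of the words would make block $k$ spoil $v$. By (2), (4) and the independence of $\tau_0$ and $x$, this has conditional probability at most $J\kappa^7\theta/m\le\theta/20$. So the number $R$ of blocks that spoil $v$ satisfies $\int2^R\,d\mu\le(1+\theta/20)^n$, and
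$$\mu\{R\ge\theta n/10\}\le e^{\theta n/20}\,2^{-\theta n/10}\le e^{-\theta n/60}.\tag{7}$$
The same bound holds for $\xi$: read the blocks from right to left, and condition on $(\tau^*,x_{\ge(k+1)L})$.

Put $\delta=e^{-\theta n/(240d)}$. Fix a $\delta$-net $\Xi$ in the unit sphere of $V^*$ with
$$\#\Xi\le(3/\delta)^{2d}=9^de^{\theta n/120}.$$
Apply (7) to $v$, to $v'$ and to every element of $\Xi$, and combine with (6). With probability at least $1-6\varepsilon-o(1)$, there are at least $4\theta n/10$ good blocks, and each of these vectors and covectors is spoiled by fewer than $\theta n/10$ blocks. On this event,

> for all $\xi,\xi'\in\Xi$, some good block spoils none of $v,v',\xi,\xi'$.

**Step 4: the cross-ratio.** Stay on this event. Put $\hat v=S_{x^n}[t^n]A^{nL}v$, and define $\hat v'$ likewise. Given $\xi,\xi'\in\Xi$, take such a block $k$, spelling $\omega_i$. Write $P^iv_k=(s,u)$ and $P^{i-3m}\xi_{k+1}=(Gs,\zeta)$.

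By (5) and the invariance of the pairing, $\xi(\hat v)=\zeta(G[s]u)$. The block is good and spoils neither $v$ nor $\xi$. So, with $a=a(Gs)$ and $b=b(s)$,
$$|\gamma^{-1}\xi(\hat v)-\zeta(a)\,b(u)|\le\tfrac13\eta^2|\zeta||u|\le\tfrac13|\zeta(a)\,b(u)|.$$
Thus $|\xi(\hat v)|$ lies between $\frac23$ and $\frac43$ times $|\gamma\,\zeta(a)\,b(u)|$. The corresponding bounds hold for the other three pairings, with the same $\gamma$, $a$ and $b$. Multiplying them gives
$$|\xi(\hat v')\,\xi'(\hat v)|\le4\,|\xi(\hat v)\,\xi'(\hat v')|\qquad\text{for all }\xi,\xi'\in\Xi.\tag{8}$$

Rescale $\hat v$ and $\hat v'$ to unit length, and let $\Delta=\operatorname{dist}(\hat v,\hat v')$. Some unit covector vanishes on $\hat v$ and has modulus $\Delta$ on $\hat v'$. So some $\xi\in\Xi$ has $|\xi(\hat v)|\le\delta$ and $|\xi(\hat v')|\ge\Delta-\delta$. Choose $\xi'$ in the same way with the two vectors exchanged. Then (8) gives $\Delta\le3\delta$.

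Finally, the law of the matrix $S_{x^n}[t^n]$ does not depend on $n$. With probability $1-o(1)$, its inverse therefore expands $\operatorname{dist}$ by a factor at most $n$. Hence $\operatorname{dist}(A^{nL}v,A^{nL}v')\le3n\delta$ with probability at least $1-6\varepsilon-o(1)$, uniformly in $v$ and $v'$. The proposition follows for all large multiples of $L$, with any positive $c<\theta/(240dL)$. ∎

## 5. Proof of the theorem

Put $\Phi(x,t)=H^u_{x,x^-}[t]^{-1}$. Let $\mathcal W$ be the set of Borel maps $w:M\to V\setminus\{0\}$ with $w(x,t)=w(x^-,h^u_{x,x^-}t)$. This set contains the nonzero constants and does not depend on the cocycle. By (1), the adapted fields are exactly the fields $\Phi w$ with $w\in\mathcal W$. Also by (1), the push-forward $(Av)\circ f^{-1}$ of an adapted field $v$ is adapted.

**Simplicity.** Apply Proposition 4 to all pairs of columns $v^i,v^j$ of $\Phi$. For infinitely many $n$, with probability at least $1-7d^2\varepsilon$,
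$$\|\Lambda^2(A^n\Phi)\|\le d\max_{i,j}|A^nv^i\wedge A^nv^j|\le d\,e^{-cn}\|A^n\Phi\|^2.$$
On the other hand,
$$\frac1n\log\frac{\|\Lambda^2(A^n\Phi)\|}{\|A^n\Phi\|^2}\to\lambda_2-\lambda_1\quad\text{almost everywhere.}$$
So $\lambda_1>\lambda_2$ on a set of measure at least $1-7d^2\varepsilon$. Since $\varepsilon$ is arbitrary, this proves (a).

**Continuity.** For $w\in\mathcal W$, let
$$I_n(A,w)=\int\log\frac{|A^{n+1}\Phi w|}{|A^n\Phi w|}\,d\mu .$$
Define $I_n(A_j,w)$ in the same way, using the map $\Phi_j$ built from the holonomies of $A_j$. All the integrands are bounded in modulus by $\psi\circ f^n$. We make three observations.

*(i) For every $n$, the number $\int\lambda_1(A)\,d\mu$ lies between $\inf_wI_n(A,w)$ and $\sup_wI_n(A,w)$. The same holds for each $A_j$.*

By Oseledets and Fubini, there is a constant vector $w_0$ such that $\frac1k\log(|A^k\Phi w_0|/|\Phi w_0|)\to\lambda_1$ almost everywhere. These functions are dominated by the Birkhoff averages of $\psi$, so they are uniformly integrable. Hence $\frac1k\sum_{i<k}I_i(A,w_0)\to\int\lambda_1\,d\mu$. Since push-forwards of adapted fields are adapted, each term with $i\ge n$ equals $I_n(A,w)$ for some $w\in\mathcal W$. This argument uses neither pinching nor twisting, so it applies to $A_j$.

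*(ii) For fixed $n$, $I_n(A_j,w)\to I_n(A,w)$ uniformly in $w$.*

We have $A_j\to A$ and $\Phi_j\to\Phi$ pointwise. So at each point the integrands converge uniformly in the value of $w$, and dominated convergence applies.

*(iii) The oscillation of $I_n(A,\cdot)$ on $\mathcal W$ is arbitrarily small for suitable $n$.*

For unit vectors $u,u'$, we have
$$\big|\log|Au|-\log|Au'|\big|\le2\min\{\psi,\ e^{2\psi}\operatorname{dist}(u,u')\}.$$
For $n$ as in Proposition 4, the oscillation is therefore at most
$$2\int\min\{\psi,e^{2\psi-cn}\}\,d\mu+2\sup_{\mu(E)\le7\varepsilon}\int_E\psi\,d\mu .$$
Take $\varepsilon$ small and then $n$ large.

By (i) and (ii), $\limsup_j\left|\int\lambda_1(A_j)\,d\mu-\int\lambda_1(A)\,d\mu\right|$ is at most the oscillation of $I_n(A,\cdot)$, for every $n$. By (iii), it is zero. This proves (b). ∎

## Appendix. The hypotheses in (b) cannot be dropped

The proof above does not depend on this appendix. In both examples, $K$ is the circle, every $f_x$ is the same irrational rotation, and $\mu$ is a Bernoulli measure times Lebesgue measure. The cocycles do not depend on $t$, which we suppress.

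The cocycle $A$ depends only on $x_0$. On the letters $0$ and $1$ it takes the values
$$D=\begin{pmatrix}2&0\\0&1/2\end{pmatrix},\qquad Q=\begin{pmatrix}2&1\\1&1\end{pmatrix}.$$
Its local holonomies are trivial, and $P$ and $T$ have matrices $D$ and $Q$. So all the hypotheses of [PV] hold.

**The bound $\psi$.** Give the letter $i\ge0$ probability $2^{-i-1}$, and let $A=2^{-i}\,\mathrm{Id}$ on each letter $i\ge2$. Obtain $A_j$ by multiplying $A$ by $\exp(-2^{j+1})$ on the letter $j$. Then $A_j\to A$ in $H^\alpha$ and the local holonomies are unchanged, but every exponent drops by $1$.

**The holonomy hypothesis.** Now use three equally likely letters $0,1,2$, and let $A=D^{-1}$ on the letter $2$. By (a), $\lambda:=\lambda_1(A)>0$.

**Proposition 5.** *If $0<\alpha\le\min\{1,\lambda/\log2\}$, then $\lambda_1$ is discontinuous at $A$ in $H^\alpha$.*

The proof sends one Oseledets direction to the other, an idea of Mañé and Bochi [Bo] that Bocker and Viana [BoV] used for diagonal cocycles in the Hölder topology. Our $A$ is irreducible, so the proposition also contradicts the continuity statement announced in the preprint [Bu]. It is consistent with [FM], where non-uniform fiber-bunching is assumed.

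*Proof.* Let $u(x)$ and $s(x)$ be the slopes of the Oseledets lines $E^u(x)$ and $E^s(x)$. They depend only on $x_{<0}$ and $x_{\ge0}$, respectively. Each is finite with positive probability, because $Q$ moves the vertical line. So for large $C$ the sets
$$Y^-=\{x:|A^{-r}(x)(1,u(x))|\le Ce^{-\lambda r/2}\ \text{for all } r\ge0\},$$
$$Y^+=\{x:|A^{r}(x)(1,s(x))|\le Ce^{-\lambda r/2}\ \text{for all } r\ge0\}$$
satisfy $g:=\bar\mu(Y^-)\bar\mu(Y^+)>0$.

If $x,y\in Y^+$ agree on $[0,r)$, then $A^r(x)=A^r(y)$. This matrix has determinant $1$, so
$$|s(x)-s(y)|=|A^r(x)(1,s(x))\wedge A^r(y)(1,s(y))|\le C^2e^{-\lambda r}.$$
Thus $s|_{Y^+}$ is $\alpha$-Hölder, and it extends to an $\alpha$-Hölder function $\tilde s$ on $\Sigma$. In the same way, $u|_{Y^-}$ extends to an $\alpha$-Hölder function $\tilde u$.

Let $Z_n$ be the cylinder $\{x_{-n}\dots x_{n-1}=0^n2^n\}$, and put
$$\phi_n=4^{-n}\,\mathbf 1_{Z_n}\cdot(\tilde s\circ\sigma^n-\tilde u\circ\sigma^{-n}),\qquad B_n=A\begin{pmatrix}1&0\\\phi_n&1\end{pmatrix}.$$
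The Hölder norm of $\phi_n$ is $O(4^{-n}2^{\alpha n})$, so $B_n\to A$ in $H^\alpha$.

On $Z_n$ we have $u=4^{-n}u\circ\sigma^{-n}$ and $s=4^{-n}s\circ\sigma^n$. Hence the shear sends $E^u$ exactly to $E^s$ on the set $Z_n'=Z_n\cap\sigma^nY^-\cap\sigma^{-n}Y^+$. By independence, $\bar\mu(Z_n')=g9^{-n}$.

Put $N=\lfloor g9^n/6\rfloor$. Let $\Omega_n$ be the set of points whose orbit visits $Z_n$ exactly once during $[0,3N)$, and does so at a time $k\in[N,2N)$ and at a point of $Z_n'$. The word $0^n2^n$ cannot overlap itself, so $\bar\mu(Z_n\cap\sigma^jZ_n)\le81^{-n}$ for $j\ne0$. Therefore
$$\bar\mu(\Omega_n)\ge N\big(g9^{-n}-3N\cdot81^{-n}\big)\to g^2/12.$$

Let $\ell_n=\frac1{3N}\log\|B_n^{3N}\|$. These functions are uniformly bounded. On $\Omega_n$,
$$B_n^{3N}(x)=A^{3N-k}(\sigma^kx)\,R\,A^k(x),$$
where $R$ is the shear at $\sigma^kx$. Write this product in unit Oseledets bases. For almost every fixed $x$, the changes of basis at times in $[0,3N]$ cost a factor $e^{o(N)}$. The outer factors are diagonal, and the $(u,u)$ entry of $R$ vanishes. So the norm is at most
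$$e^{\lambda|3N-2k|+o(N)}\le e^{\lambda N+o(N)}.$$
By bounded convergence, $\int_{\Omega_n}(\ell_n-\lambda/3)^+\,d\bar\mu\to0$.

For the other points, cut the product into pieces of a fixed length $r$. Since $B_n\to A$ uniformly,
$$\limsup_n\int(\ell_n-\lambda)^+\,d\bar\mu\le\int\Big(\frac1r\log\|A^r\|-\lambda\Big)^+d\bar\mu,$$
and the right side tends to $0$ as $r\to\infty$. Subadditivity gives $\lambda_1(B_n)\le\int\ell_n\,d\bar\mu$, so
$$\limsup_n\lambda_1(B_n)\le\lambda-\frac{2\lambda}3\cdot\frac{g^2}{12}<\lambda.\qquad∎$$
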